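\documentclass[11pt,reqno]{amsart}
\usepackage[text={160mm,240mm},centering]{geometry}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{maintheoremA}{Theorem A}
\newtheorem*{maintheoremB}{Theorem B}
\newtheorem*{maintheoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\LL}{\mathbb L}
\newcommand{\tR}{\mathfrak t_{\mathbb R}}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Proj}{Proj}

\title[The strong monodromy conjecture for ideals of covariants]
{Bernstein-Sato Roots and the Strong Monodromy Conjecture for Nullcones and Ideals of Covariants}
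\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a criterion that detects roots of the Bernstein-Sato polynomial of an ideal, with multiplicities, from stabilizers on its blow-up. We also construct an explicit orbifold log resolution for every nondegenerate ideal of covariants of a connected reductive group. As an application, we prove the strong monodromy conjecture with multiplicities for these ideals whenever each irreducible summand of the representation occurs at least as often as its dimension. This includes the nullcone of $m\ge\dim W$ copies of any nontrivial irreducible representation $W$ of a semisimple group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Bernstein-Sato polynomial $b_I(s)$ of an ideal $I$ is defined by a differential equation \cite{BMS}, while its motivic zeta function is read from a log resolution \cite{DL98}. The strong monodromy conjecture says that the poles of the zeta function are roots of $b_I(s)$. In its refined form, the order of each pole is at most the multiplicity of the root. Recent progress concerns hyperplane arrangements \cite{DY,Wu}, the symmetric determinant \cite{LZ}, and special classes of poles \cite{BSZ,Est}. For relative invariants of irreducible regular prehomogeneous spaces, see \cite{KSZ}.

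Chen and Zuo \cite{CZ} proved the conjecture for the ideals of minors of a generic matrix, by means of a PDE criterion for roots. Maximal minors had been treated in \cite{LRWW}, and zeta functions of determinantal varieties in \cite{Doc}. Minors are the covariants of $\GL(W)$ on several copies of $W$. Here we replace $\GL(W)$ by an arbitrary connected reductive group. The resulting varieties usually contain infinitely many orbits, and there is no induction on the rank to describe their singularities.

Our first result produces roots with multiplicities.

\begin{maintheoremA}[Theorem \ref{criterion}]
Let a connected algebraic group $\mathcal G$ act linearly on $V$ with a dense orbit $V^\circ$, and let $I\neq0$ be a $\mathcal G$-stable ideal. Let $\xi$ be a point of the normalized blow-up $\widetilde B$ of $I$, fixed by a connected reductive subgroup $H\subset\mathcal G$. Let $\chi$ and $\kappa$ be the characters of $H$ on the fibre of $I\mathcal O_{\widetilde B}$ at $\xi$ and on $\det V^*\otimes\det T_\xi(\mathcal G\xi)$. Suppose that $\dim H$ is the codimension of $\mathcal G\xi$, that $H$ has finite stabilizers on $V^\circ$ near $\xi$, and that $\kappa=\rho\chi$ with $\rho\in\mathbb Q_{>0}$. Then $(s+\rho)^{\dim Z(H)}$ divides $b_I(s)$.
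\end{maintheoremA}

Now let $V$ and $U$ be representations of a connected reductive group $G$. Let $J(U)\subset\C[V]$ be generated by the coordinates of all equivariant polynomial maps $V\to U$. Up to powers and integral closure, a \emph{covariant ideal} is a nonzero ideal $J(U^{\otimes k})$ with $k$ sufficiently divisible. It is \emph{nondegenerate} if it vanishes on the fixed space of every nontrivial connected normal subgroup of $G$. When $V=W^{\oplus m}$ and $G\subset\GL(W)$ is irreducible, every proper covariant ideal is nondegenerate.

In Section \ref{cov} we attach to such an ideal two piecewise linear functions $N,\nu$ on the space of cocharacters, and a finite set of \emph{admissible} cones. They are computed from the weights of $V$ and $U$ and the roots of $G$. Let $k(\rho)$ be the largest dimension of an admissible cone on which $\nu=\rho N$, or $0$ if there is none.

\begin{maintheoremB}[Theorem \ref{poles}]
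Let $I$ be a nondegenerate covariant ideal on any representation $V$. Then every pole of $Z^{\mathrm{mot}}_I(s)$ has the form $-\nu(\lambda)/N(\lambda)$ with $\lambda$ on an admissible ray, and the order of $-\rho$ as a pole is at most $k(\rho)$. The same holds for all local zeta functions.
\end{maintheoremB}

Theorems A and B together give our main result.

\begin{maintheoremC}[Theorem \ref{SMC}]
Let $V=\bigoplus_iW_i^{\oplus m_i}$ with $m_i\ge\dim W_i$ for all $i$. Let $I$ be a nondegenerate covariant ideal that is stable under $G\times\prod_i\GL_{m_i}$. Then
\[
\prod_{\rho}(s+\rho)^{k(\rho)}\quad\text{divides}\quad b_I(s).
\]
Hence the strong monodromy conjecture holds for $I$ with multiplicities, and $b_I(s)Z^{\mathrm{top}}_I(s)$ is a polynomial.
\end{maintheoremC}

The stability assumption is automatic for $J(U^{\otimes k})$ and for integrally closed covariant ideals. Taking $G=\GL(W)$ and $U=\bigwedge^rW$ recovers the conjecture for determinantal varieties. For a semisimple group and a nontrivial irreducible $W$, Theorem C applies to the ideal of the nullcone of $W^{\oplus m}$ generated by the invariants of one sufficiently divisible degree. It also applies to tuples of matrices of bounded noncommutative rank.

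We do not prove the conjecture for representations with smaller multiplicities, where we only have Theorem B. Nor do we compute the whole of $b_I(s)$.

Several ideas come from earlier work. Attaching roots to orbits through characters of stabilizers goes back to \cite{SKKO}, slices are used for $b$-functions in \cite{Lor}, and Gamma integrals are classical in this subject \cite{Igu}. Integration over a cycle in an exceptional divisor appears in the last proposition of \cite{CZ}. Our resolution combines the closure of the graph of a group action, as in \cite{BDF}, with the non-abelian symplectic cut of \cite{Par,MT}.

Section \ref{sec2} collects definitions and known results. Theorem A is proved in Section \ref{sec3}, and Theorems B and C in Section \ref{sec4}.

\section{Preliminaries}\label{sec2}

Throughout, $V=\C^n$ and $dx=dx_1\wedge\dots\wedge dx_n$. Groups act on functions and forms by $g\cdot f=(g^{-1})^*f$, and characters are written additively.

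\subsection{Bernstein-Sato Polynomials}

\begin{definition}[\cite{BMS}]
Let $I=(f_0,\dots,f_r)\subset\C[V]$ with all $f_i\ne0$, and put $s=s_0+\dots+s_r$. The polynomial $b_I(s)$ is the monic polynomial of least degree such that
\begin{equation}\label{def}
b_I(s)\prod_if_i^{s_i}\in\sum_{u\in\mathbb Z^{r+1},\ \sum u_i=1}\mathcal D_V[s_0,\dots,s_r]\prod_{u_i<0}\binom{s_i}{-u_i}\prod_if_i^{s_i+u_i}.
\end{equation}
It does not depend on the generators.
\end{definition}

We will use this equation in adjoint form. Let $X=V\times\C^r$ with coordinates $(x,v)$, and let $\Gamma\subset X$ be the graph of $v_i=f_i/f_0$ over $\{f_0\neq0\}$.

\begin{lemma}\label{adjoint}
There are $P\in\mathcal D_X[s]$ and an algebraic differential operator $Q:\mathcal O_X\to\Omega^{n-1}_\Gamma[s]$ such that every local holomorphic function $\phi$ on $X$ satisfies
\begin{equation}\label{green}
b_I(s)\,\phi\,f_0^s\,dx=(P\phi)\,f_0^{s+1}\,dx+d(f_0^s\,Q\phi)\qquad\text{on }\Gamma.
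\end{equation}
\end{lemma}

\begin{proof}
In \eqref{def} put $s_i=a_i\in\mathbb N$ for $i\ge1$, and $s_0=s-\sum a_i$. For a polynomial $p$, the map
\[
\prod_{i\ge1} v_i^{a_i}\longmapsto p(a)\prod_{i\ge1,\,u_i<0}\binom{a_i}{-u_i}\prod_{i\ge1} v_i^{a_i+u_i}
\]
is an element of $\mathcal D_{\C^r}$. Hence there are $P_j\in\mathcal D_V[s]$ and $D_j\in\mathcal D_{\C^r}$ with
\[
b_I(s)\,q\,f_0^s=\sum_jP_j(f_0^{s+1}D_jq)
\]
on $\Gamma$ for all $q\in\C[v]$. Multiply by $g(x)\,dx$ and integrate by parts. This gives \eqref{green} for $\phi=g(x)q(v)$, with $P=\sum P_j^*\otimes D_j$ and with $Q$ independent of $g$ and $q$. Both sides of \eqref{green} are differential operators in $\phi$, so the identity holds for all $\phi$.
\end{proof}

\subsection{Motivic Zeta Functions and the Monodromy Conjecture}

For a subvariety $S\subset V$, the motivic zeta function $Z^{\mathrm{mot}}_{I,S}(s)$ is the integral of $\LL^{-s\operatorname{ord}I}$ over the arcs with origin in $S$. We omit $S$ when $S=V$. As in \cite{LMVV}, coefficients are taken in the completed Grothendieck ring with a root of $\LL$ adjoined.

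\begin{definition}
An \emph{orbifold log resolution} of $I$ is a proper birational morphism $Z\to V$ with the following property. Each point of $Z$ has an analytic neighborhood which is the quotient of a polydisc by a finite diagonal group. On the polydisc, $I$ becomes $(\prod t_i^{N_i})$ and $dx$ becomes a unit times $\prod t_i^{\nu_i-1}dt$.
\end{definition}

\begin{theorem}[{\cite[Theorems 2 and 4]{LMVV}}]\label{formula}
Given an orbifold log resolution, $Z^{\mathrm{mot}}_{I,S}(s)$ is a finite sum of terms
\begin{equation}\label{term}
[S']\,\LL^{as+b}\prod_{i=1}^n\frac{\LL-1}{\LL^{c_i(N_is+\nu_i)}-1}.
\end{equation}
Here $S'$ is a variety, $a,b\in\mathbb Q$, $c_i\in\mathbb Q_{>0}$, and the $(N_i,\nu_i)$ are the data of one chart.
\end{theorem}

The result is stated there for divisors. It applies to $I$ after a change of variables on a resolution of $Z$. The factors $c_i$ come from dividing out reflections.

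We say that $-\rho$ is a pole of \emph{order at most $k$} if the zeta function is a finite sum of expressions of the form \eqref{term}, each having at most $k$ factors with $\nu_i=\rho N_i$. The formula of \cite{LMVV} specializes to $Z^{\mathrm{top}}_{I,S}(s)$, so a bound obtained from Theorem \ref{formula} also holds for the topological zeta function.

\begin{conjecture}[Strong Monodromy Conjecture with multiplicities; see \cite{DL92,DL98,Igu}]
The order of $-\rho$ as a pole of $Z^{\mathrm{mot}}_{I,S}(s)$ is at most its multiplicity as a root of $b_I(s)$.
\end{conjecture}

\subsection{Covariant Ideals}\label{cov}

Let $G$ be a connected reductive group with Lie algebra $\g$, maximal torus $T$ and Weyl group $\mathcal W$. Let $\tR$ be the real span of the cocharacters of $T$.

Let $G$ act on $\End U\times V$ by $h(z,y)=(zh^{-1},hy)$. The invariants of degree $l$ in $z$ are spanned by the functions
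\begin{equation}\label{inv}
\Phi(z,y)=\ell\bigl(z^{\otimes l}c(y)\bigr),
\end{equation}
where $c:V\to U^{\otimes l}$ is an equivariant polynomial map and $\ell$ is a linear form. Thus the polynomials $\Phi(1,x)$ generate $J(U^{\otimes l})$. It follows that the algebra $\bigoplus_lJ(U^{\otimes l})$ is finitely generated. So for sufficiently divisible $k$ we have $J(U^{\otimes kl})=J(U^{\otimes k})^l$ for all $l$.

\begin{definition}
A nonzero ideal $I\subset\C[V]$ is a \emph{covariant ideal} if there are $U$ and $e\ge1$ such that $I^{el}$ and $J(U^{\otimes l})$ have the same integral closure for all $l\ge1$. It is \emph{nondegenerate} if it vanishes on $V^{G'}$ for every connected normal subgroup $G'\ne1$ of $G$.
\end{definition}

Fix a nondegenerate $I$, together with $U$ and $e$. For a representation $E$ and $\lambda\in\tR$, write $E=E_{<0}\oplus E_0\oplus E_{>0}$ according to the sign of $\lambda$ on the weights. Counting weights with multiplicity, put
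\[
d_E(\lambda)=\sum_{w\in\wt E}\max\{0,\langle w,\lambda\rangle\},\qquad
\nu=d_V-d_\g,\qquad
N(\lambda)=\frac1e\min_{\mu\in\wt U}\langle\mu,\lambda\rangle.
\]
Let $F=F_\lambda$ be the set of weights of $U$ where the minimum is attained. Let $U_F$ be the sum of their weight spaces, and $\pr_F\in\End U$ the projection onto $U_F$.

Call two points of $\tR$ equivalent if they have the same $F$ and the same signs on the roots and on the weights of $V$. The classes are the relative interiors of the cones of a $\mathcal W$-stable fan $\Sigma_0$. Its cones are pointed, because nondegeneracy forces $G$ to act on $V$ with finite kernel.

\begin{definition}
A point $\lambda$ is \emph{admissible} if the cone
\[
C_\lambda=\{\eta\in\tR:\ \eta\ge0\text{ on }\wt V_{\ge0},\ \ \eta\le0\text{ on }F_\lambda\}
\]
is zero. A cone is admissible if the points of its relative interior are.
\end{definition}

A face of an admissible cone is admissible, since $V_{\ge0}$ and $F$ can only grow. If $\lambda\neq0$ is admissible, then $\lambda\notin C_\lambda$, so $N(\lambda)>0$.

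\subsection{Toroidal Compactifications}\label{tor}

Let $\Sigma$ be a complete $\mathcal W$-stable simplicial fan subdividing the Weyl chambers. It defines a normal $G\times G$-equivariant compactification $\overline G$ with the following properties; see \cite[Section 6.2]{BK} and \cite{Tim}. We write $R^\pm$ for the opposite maximal unipotent subgroups, and $P(\lambda)$ for the parabolic subgroup with Lie algebra $\g_{\ge0}$.

$(1)$ The orbits correspond to the dominant cones $\sigma\in\Sigma$. The orbit of $\sigma$ contains $z_\sigma=\lim_{t\to0}\lambda(t)$, for $\lambda$ interior to $\sigma$. If $\overline T_\sigma$ is the affine toric variety of $\sigma$, then multiplication $R^+\times\overline T_\sigma\times R^-\to\overline G$ is an open embedding.

$(2)$ The stabilizer of $z_\sigma$ under right multiplication is $A_\sigma\ltimes R_u(P(\lambda))$, where $A_\sigma\subset T$ is the subtorus spanned by $\sigma$.

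$(3)$ Let $\psi$ be a $\mathcal W$-invariant function which is rational and linear on each cone. Put $\mathcal L_\psi=\mathcal O(-\sum\psi(\lambda_i)D_i)$, where the $\lambda_i$ are the primitive generators of the dominant rays and the $D_i$ are the boundary divisors. This linearized $\mathbb Q$-line bundle is ample if $\psi$ is strictly concave with respect to $\Sigma$.

\section{A criterion for the roots of the Bernstein-Sato polynomial}\label{sec3}

In this section a connected algebraic group $\mathcal G$ acts linearly on $V$ with a dense orbit $V^\circ$, and $I\ne0$ is a $\mathcal G$-stable ideal. Then $I$ has no zero on $V^\circ$, so $V^\circ$ is an open subset of the normalized blow-up $\widetilde B$.

\begin{theorem}\label{criterion}
Let $H\subset\mathcal G$ be a connected reductive subgroup fixing $\xi\in\widetilde B$. Let $\chi$ be its character on the fibre of $I\mathcal O_{\widetilde B}$ at $\xi$, and $\kappa$ its character on $\det V^*\otimes\det T_\xi(\mathcal G\xi)$. Assume the following.

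$(1)$ $\dim H+\dim\mathcal G\xi=n$.

$(2)$ The points of $V^\circ$ close to $\xi$ have finite stabilizers in $H$.

$(3)$ $\kappa=\rho\chi$ for some $\rho\in\mathbb Q_{>0}$.

Then $(s+\rho)^k$ divides $b_I(s)$, where $k$ is the dimension of the center of $H$.
\end{theorem}

\begin{proof}
We restrict \eqref{green} to an $H$-orbit in a slice, and then integrate it over a real form of that orbit.

\emph{Step 1: the slice.} A finite-dimensional $\mathcal G$-stable space of generators of $I$ embeds the blow-up $B$ equivariantly in $V\times\mathbb P^r$. Let $o\in B$ be the image of $\xi$. Choose a basis $f_0,\dots,f_r$ of this space such that $f_0$ has weight $\chi$ and $f_1,\dots,f_r$ vanish at $o$ as sections of $I\mathcal O_B$. Then $o$ lies in the chart $X$ of Lemma \ref{adjoint}, the group $H$ acts linearly on $X$, and $B\cap X\cap\{f_0\ne0\}=\Gamma$.

The map $\mathcal G\xi\to\mathcal Go$ is \'etale. Choose $\theta_1,\dots,\theta_c\in\operatorname{Lie}\mathcal G$ which span an $H$-stable subspace and give a basis of $T_o(\mathcal Go)$. Let $X'\subset X$ be an $H$-stable affine subspace through $o$ complementary to $T_o(\mathcal Go)$. Let $\Delta\in\C[X']$ be the determinant of the vector fields $\theta_i$ in the normal space of $X'$. It is a semi-invariant which is nonzero at the fixed point $o$. So it is invariant, and we normalize it by $\Delta(o)=1$.

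Put $\gamma(w)=\exp(\sum w_i\theta_i)$ and $\Theta(w,p)=\gamma(w)p$. At each $(0,p)\in\C^c\times X'$ with $\Delta(p)\ne0$, the map $\Theta$ is a local isomorphism onto $X$ which takes $\C^c\times(B\cap X')$ to $B$. Hence $\Gamma'=\Gamma\cap X'\cap\{\Delta\ne0\}$ is smooth of dimension $\dim H$. The form
\[
\omega=dx(\theta_1,\dots,\theta_c,\,\cdot\,)|_{\Gamma'}
\]
has no zeros, and it has weight $\kappa$.

\emph{Step 2: the orbit.} Take points of $V^\circ$ tending to $\xi$. After translation by elements $\gamma(w)^{-1}$ with $w\to0$, they lie in $\Gamma'$ and still tend to $\xi$. By $(2)$ their $H$-orbits are open in $\Gamma'$. There are finitely many open orbits, so one of them, say $O=Hp_1$, has $o$ in its closure $\overline O\subset X'$. In particular $\Delta=1$ on $\overline O$.

Evaluating $\omega$ on a basis of $\operatorname{Lie}H$ gives a function of weight $\kappa$ on $\overline O\cap\{f_0\ne0\}$, which is nonzero on $O$. By $(3)$, a power of it is a constant multiple of a power of $f_0$, so it has no zeros. Therefore
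\begin{equation}\label{open}
O=\overline O\cap\{f_0\ne0\}.
\end{equation}

Let $H'$ be the derived group of $H$, and let $\mathfrak a\cong\mathbb R^k$ be the real span of the central cocharacters. The algebra $\C[\overline O]^{H'}$ is generated by semi-invariants $\phi_1,\dots,\phi_q$ of nonzero weights $\mu_1,\dots,\mu_q\in\mathfrak a^*$. We normalize them by $\phi_i(p_1)=1$ and lift them to $\C[X']$.

Let $\mathcal C$ be the cone generated by the $\mu_i$. The $\phi_i$ vanish at $o$, and invariants are constant on $\overline O$, so $\mathcal C$ is pointed. We have $\chi\in\mathcal C$, and \eqref{open} gives $\mathcal C+\mathbb R\chi=\mathfrak a^*$. Thus $\chi$ lies in the interior of $\mathcal C$. Put $\Psi=\sum\phi_i$.

\emph{Step 3: the functional equation on $O$.} Apply \eqref{green} to the function given in the coordinates $(w,p)$ by
\[
\phi=\frac{e^{-\Psi(p)}}{w_1\cdots w_c},
\]
and take the residue at $w=0$. We claim that all Taylor coefficients in $w$ arising from the first term on the right lie in $\mathcal A=\C[X'][\Delta^{-1},s]$, apart from the factor $e^{-\Psi}f_0^{s+1}\omega$. There are three things to check.

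First, the Taylor coefficients of $\Theta$ are polynomials, and its Jacobian at $w=0$ is a constant multiple of $\Delta$. So $P$ has coefficients in $\mathcal A[[w]]$.

Second, $f_0\circ\gamma(w)$ is a linear combination of the $f_i$. So $f_0(\Theta(w,p))/f_0(p)$ is a linear combination of $1,v_1(p),\dots,v_r(p)$, equal to $1$ at $w=0$.

Third, $\Theta^*dx=\det\gamma(w)\,(\Delta_w/\Delta)\,dw\wedge\omega$, where $\Delta_w$ is formed like $\Delta$ from the elements $\gamma^{-1}\partial_{w_i}\gamma$ of $\operatorname{Lie}\mathcal G$.

This proves the claim. Residues of exact forms are exact, and $\Delta=1$ on $\overline O$. So on $O$ we obtain
\begin{equation}\label{slice}
b_I(s)\,e^{-\Psi}f_0^s\,\omega=a\,e^{-\Psi}f_0^{s+1}\,\omega+d(e^{-\Psi}f_0^s\beta),
\end{equation}
where $a\in\C[\overline O][s]$ and $\beta$ is an algebraic form on $O$ depending polynomially on $s$.

\emph{Step 4: integration.} Let $K$ be a maximal compact subgroup of $H'$. Pull \eqref{slice} back to $K\times\mathfrak a$ by $(g,u)\mapsto g\exp(u)p_1$. Then $\phi_i=e^{-\mu_i(u)}$ and $f_0=f_0(p_1)e^{-\chi(u)}$, and $\omega$ is a nonzero multiple of $e^{-\rho\chi(u)}dg\,du$. Define
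\[
\mathcal I(\mu)=\int_{\mathfrak a}\exp\Bigl(-\mu(u)-\sum_ie^{-\mu_i(u)}\Bigr)du.
\]
If $\operatorname{Re}\mu$ is interior to $\mathcal C$, it is a strictly positive combination of the $\mu_i$, and the integrand decays exponentially. So $\mathcal I$ is holomorphic on that domain.

The coefficients of $\beta$ are finite sums of functions on $K$ times exponentials of linear forms in $u$. Since $\chi$ is interior to $\mathcal C$, Stokes' theorem shows that the last term of \eqref{slice} integrates to zero for $\operatorname{Re}s\gg0$. The $K$-average of $a$ lies in $\C[\overline O]^{H'}[s]$. Hence
\[
b_I(s)\,\mathcal I\bigl((s+\rho)\chi\bigr)=\sum_\mu a_\mu(s)\,\mathcal I\bigl(\mu+(s+\rho+1)\chi\bigr),
\]
a finite sum with $\mu\in\mathcal C$ and $a_\mu\in\C[s]$. This identity persists for $\operatorname{Re}s>-\rho$, and its right side is holomorphic at $-\rho$.

The dual cone of $\mathcal C$ has dimension $k$, and $\sum e^{-\mu_i}\le q$ on it. Thus there is $c_0>0$ with $\mathcal I((s+\rho)\chi)\ge c_0(s+\rho)^{-k}$ for real $s>-\rho$. It follows that $b_I(s)$ vanishes to order at least $k$ at $-\rho$.
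\end{proof}

\section{The strong monodromy conjecture for covariant ideals}\label{sec4}

Let $I$ be a nondegenerate covariant ideal, and fix $\rho\in\mathbb Q_{>0}$. We first construct an orbifold log resolution, for arbitrary $V$.

\subsection{The Resolution}

Order the $\mathcal W$-orbits of rays of $\Sigma_0$, putting first those on which $\nu\ne\rho N$. Perform the star subdivisions at all rays in this order. No cone contains two rays of one orbit, so the result is a $\mathcal W$-stable simplicial fan $\Sigma$ with the same rays as $\Sigma_0$.

A cone of $\Sigma$ whose interior lies in the interior of $\tau\in\Sigma_0$ contains the first ray of $\tau$. This gives the following property.
\begin{equation}\label{pull}
\text{If $\nu=\rho N$ on $\sigma\in\Sigma$, then $\nu=\rho N$ on the smallest cone of $\Sigma_0$ containing $\sigma$.}
\end{equation}

The function $N-d_V-d_\g$ is strictly concave with respect to $\Sigma_0$, and star subdivisions are projective. So there is a $\mathcal W$-invariant rational function $\psi'$, linear on the cones of $\Sigma$ and strictly concave. After translating its polytope, we may assume $\psi'<0$ away from $0$. As $\Sigma$ is simplicial, we may also take its values on the dominant rays to be general. For a small rational $\epsilon>0$, put
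\[
\psi=N-\epsilon\,d_V+\epsilon^2\psi'.
\]
This function is strictly concave, and $\psi\le N$.

Let $\overline G$ be the compactification defined by $\Sigma$, and let
\[
Y=\overline{\{(g,x,y):x=gy\}}\subset\overline G\times V\times V.
\]
Over the chart of a dominant cone $\sigma$, the variety $Y$ is identified with $Y_\sigma=R^+\times\overline T_\sigma\times R^-\times V$ by
\begin{equation}\label{chart}
(u,t,u',v)\longmapsto\bigl(utu',\ u(tv_{\ge0}+v_{<0}),\ u'^{-1}(v_{\ge0}+t^{-1}v_{<0})\bigr).
\end{equation}
So $Y$ is a vector bundle over $\overline G$. Its fibre over $z_\sigma$ is $\{(x,y)\in V_{\le0}\oplus V_{\ge0}:x_0=y_0\}$.

Since $N$ is linear on each cone, there is also a morphism $\overline G\to\mathbb P(\End U)$. It sends $z_\sigma$ to $[\pr_F]$ and pulls $\mathcal O(1)$ back to $\mathcal L_{eN}$.

Let $G$ act on $Y$ by $h(g,x,y)=(gh^{-1},x,hy)$, and let $Y^{ss}$ be the semistable locus for $\mathcal L_\psi$. The variety $Y$ is projective over $V\times V$, so the Hilbert-Mumford criterion applies \cite{GHH}. The invariant functions on $Y$ are the polynomials in $x$. Hence $Z=Y^{ss}/\!/G$ is projective over $V$.

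\begin{lemma}\label{git}
For small $\epsilon$, the set $Y^{ss}$ is nonempty, it consists of stable points, and it maps into the semistable locus of $\mathbb P(\End U)\times V$.
\end{lemma}

\begin{proof}
An invariant \eqref{inv} gives the section $\Phi(g,y)=\Phi(1,x)$ of $\mathcal L_{elN}$, which is contained in $\mathcal L_{el\psi}$ for divisible $l$. Since $I\neq0$, the set $Y^{ss}$ is nonempty.

Only finitely many sets of $T$-weights occur in points of $\End U\times V$. So every unstable point of $\mathbb P(\End U)\times V$ has a translate which is destabilized by one of finitely many cocharacters. The Hilbert-Mumford weights of $\mathcal L_{d_V}$ and $\mathcal L_{\psi'}$ on these cocharacters are bounded. This gives the last assertion.

If some semistable point is not stable, then some semistable point has a reductive stabilizer of positive dimension. By Section \ref{tor}(2), we may translate it so that it lies over $z_\sigma$ and is fixed by a nontrivial subtorus of $A_\sigma$. The identity component of its stabilizer in $A_\sigma$ is cut out by weights of $V$, so it belongs to a finite list of tori. By semistability, the linear extension of $\psi|_\sigma$ vanishes on this torus. That is impossible for general $\psi'$ and small $\epsilon$.
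\end{proof}

\begin{lemma}\label{res}
The morphism $Z\to V$ is an orbifold log resolution of $I$. At a point coming from the orbit of $\sigma=\langle\lambda_1,\dots,\lambda_j\rangle$, its data are $(N(\lambda_i),\nu(\lambda_i))$ for $i\le j$, and $(0,1)$ for $i>j$.
\end{lemma}

\begin{proof}
Over $G\subset\overline G$ we have $Y\cong G\times V$ with quotient map $x$. So $Z\to V$ is birational.

Let $q\in Y^{ss}$. Translating by $G\times G$, we may assume that $q$ lies over $z_\sigma$ and that its finite stabilizer $G_q$ lies in $A_\sigma$. The primitive vectors $\lambda_i$ define an isogeny $(\C^*)^j\to A_\sigma$. They also define a smooth finite cover $\widehat Y_\sigma\to Y_\sigma$, \'etale in codimension one, with boundary coordinates $t_1,\dots,t_j$. The point $q$ has a single preimage $\hat q$, fixed by the preimage $\widehat A\subset(\C^*)^j$ of $G_q$.

The vector fields of $\g$ lift to $\widehat Y_\sigma$. They are tangent to the boundary and independent at $\hat q$. So there is an $\widehat A$-stable slice through $\hat q$, transversal to them, with eigencoordinates $t_1,\dots,t_n$. By the slice theorem, $Z$ is locally the quotient of this slice by $\widehat A$.

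In the coordinates \eqref{chart}, the invariant volume form of $G$ is $dg=\prod_{\alpha>0}\alpha(t)^{-1}\,du\,\frac{dt}t\,du'$. Hence
\[
dg\wedge dx=\det(t|_{V_{\ge0}})\prod_{\alpha>0}\alpha(t)^{-1}\,du\,\frac{dt}{t}\,du'\,dv,
\]
which has order $\nu(\lambda_i)-1$ along $t_i=0$. Contracting this form with a basis of $\g$ gives a constant multiple of $dx$. This proves the assertion about $dx$.

By Lemma \ref{git}, some invariant $\Phi$ generates $\mathcal L_{elN}$ at $q$. Thus $J(U^{\otimes l})$ becomes $(\prod t_i^{elN(\lambda_i)})$ on the slice. The slice is smooth, so $I$ becomes $(\prod t_i^{N(\lambda_i)})$.
\end{proof}

The term $-\epsilon d_V$ in $\psi$ is there to make the next lemma true.

\begin{lemma}\label{adm}
For small $\epsilon$, if $Y^{ss}$ has a point $q=(z_\sigma,x,y)$, then $\sigma$ is admissible.
\end{lemma}

\begin{proof}
Fix a cocharacter $\lambda$ interior to $\sigma$, and a cocharacter $\eta$ in the relative interior of $C=C_\lambda$. Put $\lambda'=\lambda-\delta\eta$ with $\delta>0$ small and rational.

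We first show that $\psi(\lambda')\le\psi(\lambda)$. Let $f(x)$ be an invariant section of $\mathcal L_{l\psi}$ which is nonzero at $q$. The arc in $Y$ over $\lambda(t)$ with last coordinate $y+\lambda(t)^{-1}x_{<0}$ tends to $q$, so $f$ has order $l\psi(\lambda)$ on it. Its translate by $\eta(t^\delta)$ lies over $\lambda'(t)$ and still converges in $Y$. So the order of $f$ is also at least $l\psi(\lambda')$, as required.

On the other hand,
\[
N(\lambda')\ge N(\lambda),\qquad d_V(\lambda')=d_V(\lambda)-\delta\sum_{w\in\wt V_{>0}}\langle w,\eta\rangle.
\]
There are finitely many $\sigma$, so for small $\epsilon$ we conclude that $\eta$ vanishes on $\wt V_{>0}$.

Let $V'$ be the sum of the weight spaces of $V$ on which $\lambda'\ge0$. Its weights are exactly the weights of $V_{\ge0}$ killed by $\eta$. Since $\eta\in C$, the limit $(z',y')$ of $\eta(t)(\pr_F,y)$ exists, and $y'\in V'$. By Lemma \ref{git}, an invariant \eqref{inv} with $l>0$ is nonzero at this limit. So $y'$ is not a zero of $I$. Also $z'\neq0$, which shows that $F_{\lambda'}=F\cap\eta^\perp$.

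Thus $\mathcal S=\wt V'\cup(-F_{\lambda'})$ consists of those generators of the dual cone of $C$ which $\eta$ kills. So $\mathcal S$ generates the linear space $C^\perp$ as a convex cone.

We claim that $C^\perp$ is $\mathcal W$-stable. Let $\alpha$ be a root with $\langle\alpha,\lambda'\rangle\ge0$. If $\alpha^\vee$ does not vanish on $C^\perp$, then $\langle\beta,\alpha^\vee\rangle<0$ for some $\beta\in\mathcal S$. Now $\langle s_\alpha\beta,\lambda'\rangle\ge\langle\beta,\lambda'\rangle$, so $s_\alpha\beta\in\mathcal S$, and hence $\alpha\in C^\perp$. In either case $s_\alpha$ preserves $C^\perp$.

It follows that $C$ spans the cocharacter space of a maximal torus $T'$ of a connected normal subgroup $G'$. The space $V'$ is stable under a Borel subgroup of $G'$ containing $T'$, and $T'$ acts trivially on it. So this Borel subgroup acts trivially on $V'$, and then so does $G'$. We have found a point $y'\in V^{G'}$ which is not a zero of $I$. By nondegeneracy $G'=1$, that is, $C=0$.
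\end{proof}

\begin{theorem}\label{poles}
Let $I$ be a nondegenerate covariant ideal and $S\subset V$ a subvariety. Every pole of $Z^{\mathrm{mot}}_{I,S}(s)$ is $-\nu(\lambda)/N(\lambda)$ for an admissible ray of $\Sigma_0$, and the order of $-\rho$ is at most $k(\rho)$.
\end{theorem}

\begin{proof}
The first assertion follows from Theorem \ref{formula} and Lemmas \ref{res} and \ref{adm}. In a chart attached to $\sigma$, the rays with $\nu=\rho N$ span a face $\sigma'$ of $\sigma$, which is admissible. The smallest cone $\tau\in\Sigma_0$ containing $\sigma'$ is then admissible, and $\nu=\rho N$ on $\tau$ by \eqref{pull}. So $\dim\sigma'\le\dim\tau\le k(\rho)$.
\end{proof}

\subsection{From Admissible Cones to Roots}

We need one more fact about the cones of $\Sigma_0$.

\begin{lemma}\label{parabolic}
Suppose that $\nu=\rho N$ on $\tau\in\Sigma_0$, and let $\lambda$ be interior to $\tau$. Then the common stabilizer in $G$ of $V_{\ge0}$, $V_{>0}$ and $\ker\pr_F$ is $P(\lambda)$. The common stabilizer of $V_{\le0}$, $V_{<0}$ and $U_F$ is $P(-\lambda)$.
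\end{lemma}

\begin{proof}
We may assume that $\lambda$ is dominant. Each stabilizer contains the stated parabolic subgroup. So it suffices to show that the subgroup $\mathcal W'\subset\mathcal W$ preserving $\wt V_{>0}$, $\wt V_0$ and $F$ fixes $\lambda$.

Let $\bar\lambda$ be the average of $\lambda$ over $\mathcal W'$. On the segment from $\lambda$ to $\bar\lambda$, the signs on $\wt V$ and the set $F$ do not change, and $d_V$ and $N$ are constant. A root vanishing on $\lambda$ has its reflection in $\mathcal W'$, so it vanishes on $\bar\lambda$. Hence the segment starts inside $\tau$, and $d_\g=d_V-\rho N$ is constant on that initial part.

On $\tau$, the function $d_\g$ is the sum of the positive roots. This linear form is strictly smaller at $w\lambda$ than at $\lambda$ whenever $w\lambda\ne\lambda$. Therefore $\mathcal W'$ fixes $\lambda$.
\end{proof}

\begin{theorem}\label{SMC}
Let $V=\bigoplus_i\Hom(M_i,W_i)$, where the $W_i$ are representations of $G$ and $\dim M_i\ge\dim W_i$. Let $I$ be a nondegenerate covariant ideal stable under $\mathcal G=G\times\prod_i\GL(M_i)$. Then $(s+\rho)^{k(\rho)}$ divides $b_I(s)$ for every $\rho$. In particular, the strong monodromy conjecture with multiplicities holds for $I$.
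\end{theorem}

\begin{proof}
Regard $W=\bigoplus W_i$ and $M=\bigoplus M_i$ as vector spaces graded by $i$. All linear maps below preserve this grading. Thus $V=\Hom(M,W)$, and $\mathcal G=G\times\GL(M)$ acts by $(g,a)x=gxa^{-1}$. The surjective maps form a dense orbit $V^\circ$. Fix a decomposition $M=W\oplus M'$, with projection $\pi:M\to W$.

Let $\tau\ne0$ be an admissible cone of $\Sigma_0$ on which $\nu=\rho N$, and let $\lambda$ be a cocharacter interior to $\tau$. We will apply Theorem \ref{criterion} with a group whose center has dimension $\dim\tau$.

\emph{Step 1: the point $\xi$.} Let $\mathcal Y$ be the image of $Y$ in $\mathbb P(\End U)\times V\times V$. The group $\mathcal G$ acts on it by $(g,a)([z],x,y)=([gz],gxa^{-1},ya^{-1})$, commuting with the action of $G$ used above.

The quotient $\mathcal Y^{ss}/\!/G$ for $\mathcal O(1)$ is the closure of the graph of the rational map
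\[
V\dashrightarrow\Proj\C[\End U\times V]^G,\qquad x\mapsto[1,x].
\]
So it equals $\Proj\bigoplus_lJ(U^{\otimes l})$, and its normalization is $\widetilde B$. Consider the point
\[
q=([\pr_F],x_q,y_q)\in\mathcal Y,\qquad x_q=\pr_{\le0}\circ\pi,\quad y_q=\pr_{\ge0}\circ\pi,
\]
where $\pr_{\le0}$ and $\pr_{\ge0}$ are the projections of $W$ onto $W_{\le0}$ and $W_{\ge0}$.

We claim that $q$ is stable. Suppose that $\eta(t)(\pr_F,y_q)$ converges for a one-parameter subgroup $\eta$ of $G$. This means that $W_{\ge0}$ lies in the nonnegative part of $W$ for $\eta$, and that $\ker\pr_F$ contains the positive part of $U$ for $\eta$. These conditions survive conjugation of $\eta$ by $P(\eta)$ or by $P(\lambda)$. Two parabolic subgroups share a maximal torus, so we may assume $\eta\in\tR$. Then $\eta\in C_\lambda=0$, which proves the claim.

Let $\xi\in\widetilde B$ be any point over the image of $q$.

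\emph{Step 2: the group $H$.} Let $L$ be the centralizer of $\lambda$. Let $H$ be the identity component of
\[
\{h\in L:\ h\text{ acts trivially on }W_0\text{ and by a scalar on }U_F\}.
\]
It is normal in $L$, hence reductive, and its connected center is central in $L$. So its central cocharacters are those which vanish on the roots of $L$ and on $\wt W_0$, and are constant on $F$. They span the same space as $\tau$.

For $h\in H$, let $a(h)\in\GL(M)$ act as $h$ on $W_{>0}$ and trivially on $W_{\le0}\oplus M'$. Then
\begin{equation}\label{fix}
x_q\,a(h)=x_q,\qquad y_q\,a(h)=h\,y_q.
\end{equation}
Thus $(1,a(h);h)\in\mathcal G\times G$ fixes $q$, and the connected group $a(H)\subset\mathcal G$ fixes $\xi$. The kernel of $a$ is finite because $q$ is stable. We check the three conditions of Theorem \ref{criterion} for $a(H)$.

\emph{Step 3: condition $(1)$.} The image of $(x_q,y_q):M\to W\oplus W$ is
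\[
E=\{(u,v)\in W_{\le0}\oplus W_{\ge0}:u_0=v_0\}.
\]
The $\mathcal G\times G$-orbit of $q$ is fibred over the $G\times G$-orbit of $([\pr_F],E)$. The fibre is the set of surjections $M\to E$, which has dimension $n$.

The subspace $E$ determines $W_{<0}\subset W_{\le0}$ and $W_{>0}\subset W_{\ge0}$. By Lemma \ref{parabolic}, the stabilizer of $([\pr_F],E)$ lies in $P(-\lambda)\times P(\lambda)$. It contains both unipotent radicals. A pair $(l_1,l_2)\in L\times L$ belongs to it exactly when $l_1l_2^{-1}$ is trivial on $W_0$ and scalar on $U_F$. Its Lie algebra is therefore
\[
\mathfrak s=(\g_{<0}\oplus0)+\operatorname{diag}(\g_0)+(0\oplus\operatorname{Lie}H)+(0\oplus\g_{>0}),
\]
of dimension $\dim G+\dim H$. So the orbit of $q$ has dimension $n+\dim G-\dim H$. Dividing by $G$ gives $\dim\mathcal G\xi=n-\dim H$.

\emph{Step 4: condition $(2)$.} A point $x\in V^\circ$ near $\xi$ lifts to a point $([z],x,y)\in\mathcal Y$ near $q$. The map $(x,y):M\to W\oplus W$ has rank at most $\dim W$ on all of $\mathcal Y$, and near $q$ it is injective on $W$. As $x$ is surjective, $\ker x=\ker(x,y)$. So $x|_W$ is bijective, and $xa(h)^{-1}=x$ forces $a(h)=1$.

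\emph{Step 5: condition $(3)$.} We compute $\chi$ and $\kappa$ on $\lambda$. Choose an invariant $\Phi$ of degree $l>0$ in $z$ which is nonzero at $q$. Then $f(x)=\Phi(1,x)$ generates $I^{el}\mathcal O_{\widetilde B}$ at $\xi$, and $(a\cdot f)/f=\Phi(z,ya)/\Phi(z,y)$. For $h=\lambda(t)$, equation \eqref{fix} gives
\[
\Phi(\pr_F,y_qa(h))=\Phi(\pr_F,hy_q)=\Phi(\pr_Fh,y_q)=t^{elN(\lambda)}\Phi(\pr_F,y_q).
\]
Hence $\langle\chi,\lambda\rangle=N(\lambda)$.

Put $m_i=\dim M_i$ and $n_i=\dim W_i$. The weight of $\lambda$ on $\det V^*$ is $\sum n_id_{W_i}(\lambda)$. By Step 3, the class of $T_\xi(\mathcal G\xi)$ as a representation of $H$ is
\[
[\Hom(M,E)]+[(\g\oplus\g)/\mathfrak s]-[\g].
\]
The weights of $\lambda$ on the determinants of these three terms are $\sum(m_i-n_i)d_{W_i}(\lambda)$, $-d_\g(\lambda)$ and $0$. Adding up, we get
\[
\langle\kappa,\lambda\rangle=d_V(\lambda)-d_\g(\lambda)=\nu(\lambda).
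\]
The point $q$ and the group $H$ depend only on $\tau$, so both formulas hold for all cocharacters interior to $\tau$. Therefore $\kappa=\rho\chi$.

Theorem \ref{criterion} now shows that $(s+\rho)^{\dim\tau}$ divides $b_I(s)$. The last assertion follows from Theorem \ref{poles}.
\end{proof}

We end with three examples. In each, the numbers listed come from the admissible rays. They are all roots of $b_I(s)$, and they contain all poles.

\begin{example}[Minors]
Let $G=\GL(W)$, $\dim W=p\le m$, $V=W^{\oplus m}$ and $U=\bigwedge^rW$. The ideal $I_r$ of $r\times r$ minors satisfies $I_r^l\subset J(U^{\otimes l})$. An arc $x$ of generic rank $p$ can be written as $gy$, where $y$ is an arc and $\bigwedge^rg$ has the same order as $I_r$. So every covariant with values in $U^{\otimes l}$ has order at least $l\operatorname{ord}I_r$. Hence $I_r$ is a covariant ideal with $e=1$. The dominant admissible rays are spanned by $(1^{p-j},0^j)$ with $0\le j<r$. They give the numbers
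\[
-\frac{(p-j)(m-j)}{r-j},
\]
in agreement with \cite{CZ,LRWW}.
\end{example}

\begin{example}[Nullcones]
Let $W$ be a nontrivial irreducible representation of a semisimple group $G_0$, and let $G$ be the image of $G_0\times\C^*$ in $\GL(W)$. Taking for $U$ a character shows that the $G_0$-invariants of a sufficiently divisible degree $k$ on $W^{\oplus m}$, $m\ge\dim W$, generate a nondegenerate covariant ideal. Its zero set is the nullcone. For $m\ge d+1$ binary forms of degree $d$, the numbers are
\[
-\frac{m(d+1)}k\qquad\text{and}\qquad-\frac{m(d-j)(d-j+1)-2}{k(d-2j)},\quad0\le j<\frac d2.
\]
\end{example}

\begin{example}[Noncommutative rank]
Let $W=\C^p\otimes\C^p$, let $G$ be the image of $\GL_p\times\GL_p$, and let $m\ge p^2$. Take $I=J(U)$ with $U=(\bigwedge^r\C^p\otimes\bigwedge^r\C^p)^{\otimes k}$ and $k$ sufficiently divisible. By the Hilbert-Mumford criterion and K\"onig's theorem, its zeros are the $m$-tuples of matrices of noncommutative rank less than $r$. For $r=p$ the numbers are
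\[
-\frac{mab-a(p-a)-b(p-b)}{k(a+b-p)},\qquad1\le a,b\le p<a+b.
\]
\end{example}

\end{document}
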